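# Exact Stationary State of a Harmonically Trapped Run-and-Tumble Particle with Directional Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the stationary state of a run-and-tumble particle (RTP) in a $d$-dimensional harmonic trap when tumbles keep a memory of the incoming direction. Our main result is an elementary formula for the *joint* density of position and orientation. It holds in every dimension, for a tumbling rate that depends arbitrarily on the distance to the trap center, when a tumble reflects the orientation in a random hyperplane. In $d=2$ this rule is ordinary isotropic tumbling. In $d=3$ it is forward-biased, with a mean angle of $65^\circ$, close to that of *E. coli*. At constant rate, the solution is a beta density times the Poisson kernel of the ball. For an arbitrary tumble-angle law, we express the position distribution as a convergent series, which contains the known isotropic solution as its rank-one case. We prove that the position distribution determines the tumbling law, so that the reflection rule is the only one producing this beta density. We also prove that the edge exponent is universal and, for the reflection rule, that thermal noise leads to a single continuous shape transition.

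## I. Introduction

The density of a swimmer held in a trap is not a Boltzmann weight, and it depends on how the swimmer changes direction. The run-and-tumble particle in a harmonic well is the simplest model in which this dependence can be studied. In one dimension its stationary density is a beta law [2,3]. Frydel found another beta law in two dimensions [4], and derived moment recursions and integral equations in three [5,6]. Guéneau, Majumdar and Schehr [1] then solved the problem in every dimension. They identified the position with the mean of a Dirichlet process and applied the Cifarelli–Regazzini formula [7]. In $d=3$ their density is a fractional integral and is not a beta law.

The solution of Ref. [1] rests on two assumptions: each tumble erases the previous direction, and the tumbling rate is constant. Bacteria satisfy neither. The tumbles of *E. coli* are biased forward, with reported angles of $68^\circ\pm36^\circ$ [8] and $58^\circ\pm40^\circ$ [9], and their rate responds to the environment. Without these assumptions the position is no longer a Dirichlet mean.

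Some results beyond isotropic tumbling are available. Particles turning by right angles reduce to independent one-dimensional problems [10]. Moments have been computed for finite tumble durations [11], and for general tumble-angle laws, where they were proposed as a way to identify the tumbling dynamics [12]. Stick-breaking measures with Markovian atoms were studied in Ref. [13]. To our knowledge, no stationary density has been obtained for continuously distributed forward-biased tumbles, or for a harmonically trapped RTP with a space-dependent rate in $d\ge2$. Here we obtain both, together with the orientation statistics.

Section II defines the model and lists the results. Section III derives the closed-form solution, and Sec. IV treats arbitrary tumbling laws. Section V adds thermal noise, Sec. VI treats reversals, and Sec. VII concludes. Two technical proofs are given in the appendices. All results are analytical, and no simulations are reported.

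## II. Model and Main Results

The particle has speed $v_0$ and orientation $\mathbf n\in S^{d-1}$, with $d\ge2$, and moves in the potential $\mu r^2/2$. We measure time in units of $1/\mu$ and length in units of $v_0/\mu$. Between tumbles,

$$\dot{\mathbf x}=\mathbf n-\mathbf x ,\tag{1}$$

and the particle stays in the ball $r=|\mathbf x|\le1$. We write $d\mathbf n$ for the uniform *probability* measure on the sphere.

Tumbles occur at rate $\gamma$, and we set $\alpha=\gamma/\mu$. A tumble turns $\mathbf n$ by an angle $\varphi\in(0,\pi]$ drawn from a law $Q$, with uniform azimuth. Let $K$ be the associated symmetric Markov operator on the sphere. The stationary density $p(\mathbf x,\mathbf n)$ obeys

$$\nabla\cdot[(\mathbf n-\mathbf x)\,p]=\alpha\,(Kp-p).\tag{2}$$

The position density is $P(\mathbf x)=\int p\,d\mathbf n$. Reference [1] treats isotropic tumbles, $Kp=P$.

We speak of *mirror tumbles* when $\mathbf n\to\mathbf n-2(\mathbf n\cdot\mathbf m)\mathbf m$, with $\mathbf m$ uniform on the sphere. Since $|\mathbf n\cdot\mathbf m|=\sin(\varphi/2)$, the angle has density proportional to $\cos^{d-2}(\varphi/2)$. Dividing by the uniform weight $\sin^{d-2}\varphi$ gives the kernel

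$$K(\mathbf n,\mathbf n')=|\mathbf n-\mathbf n'|^{2-d},\qquad \langle\cos\varphi\rangle=1-\frac2d .\tag{3}$$

Its normalization is checked in Sec. III A. In $d=2$, mirror tumbles are isotropic. In $d=3$, $Q(\varphi)=\frac12\cos(\varphi/2)$, with mean $\pi-2\simeq65^\circ$ and standard deviation $\sqrt{4\pi-12}\simeq43^\circ$. These two numbers are close to the measured ones [8,9], although we do not claim that $Q$ reproduces the full histogram.

For mirror tumbles we allow a more general transition rate from $\mathbf n$ to $\mathbf n'$,

$$a(\mathbf x;\mathbf n\to\mathbf n')=\alpha(r)\,|\mathbf n-\mathbf n'|^{2-d}-(\mathbf n-\mathbf x)\cdot\nabla c(\mathbf x).\tag{4}$$

Here $\alpha(r)$ is any continuous positive function on $[0,1]$. The optional field $c$ is $C^1$ and need not be radial. It models linear chemotaxis acting on the isotropic part of the tumbles, the total rate being $\alpha(r)-dc/dt$ along the path. We assume $2^{2-d}\min\alpha>2\max|\nabla c|$, so that $a$ is bounded below by a positive constant.

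### A. Main Results

**Closed-form stationary state in any dimension.** The dynamics (1), (4) has a unique stationary state, which is approached exponentially fast in total variation. For $r<1$ it is

$$\boxed{\;p(\mathbf x,\mathbf n)=\frac1Z\,\frac{e^{c(\mathbf x)}}{|\mathbf x-\mathbf n|^{d}}\,\exp\left[-\int_0^r\frac{2s\,\alpha(s)}{1-s^2}\,ds\right]\;}\tag{5}$$

where $Z$ is the normalization. For constant $\alpha$ and $c=0$, it reads $p=P\,\Pi$ with

$$P(\mathbf x)=\frac{\Gamma(\alpha+d/2)}{\pi^{d/2}\,\Gamma(\alpha)}\,(1-r^2)^{\alpha-1},\qquad \Pi(\mathbf x,\mathbf n)=\frac{1-r^2}{|\mathbf x-\mathbf n|^{d}} .\tag{6}$$

In $d=2$, the marginal $P$ is the result of Refs. [1,4]. Equation (5) extends that result, for the same isotropic tumbles, to the orientation and to inhomogeneous rates.

In the remaining results, $\alpha$ is constant and $c=0$.

**Stationary state for an arbitrary tumbling law.** Fix a unit vector $\mathbf e$, and let $X=\mathbf e\cdot\mathbf x$ and $v=\mathbf e\cdot\mathbf n$. At every continuity point $y$ of the law of $X$,

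$$\mathrm{Prob}(X>y)=\frac12+\frac1\pi\int_0^\infty\frac{dq}{q}\ \mathrm{Im}\int H(q,\mathbf n)\,d\mathbf n .\tag{7}$$

The function $H$ is the sum of the everywhere convergent iteration series of

$$H(q)=1+\alpha\int_0^q dq'\left(\frac{q'}{q}\right)^{\alpha(1-K)}\frac{i(v-y)}{1-iq'(v-y)}\,KH(q').\tag{8}$$

If the kernel is a polynomial of degree $L$ in $\cos\varphi$, this reduces to $L+1$ linear ordinary differential equations. The case $L=0$ is the one solved in Ref. [1].

**Moments and reconstruction of the tumbles.** Let $G_l$ be the Gegenbauer polynomials of $S^{d-1}$, normalized by $G_l(1)=1$, and let $\lambda_l=\alpha[1-\langle G_l(\cos\varphi)\rangle_Q]$. Then

$$\langle X^{2m}\rangle=(2m)!\sum_{(l_k)}\ \prod_{k=1}^{2m}\frac{J(l_{k-1},l_k)}{k+\lambda_{l_k}} .\tag{9}$$

The sum runs over nonnegative integer paths with steps $\pm1$ and $l_0=l_{2m}=0$. The weights are $J(0,1)=1$ and, for $l\ge1$,

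$$J(l,l+1)=\frac{l+d-2}{2l+d-2},\qquad J(l,l-1)=\frac{l}{2l+d-2}.$$

These moments determine both $\alpha$ and $Q$. In particular, a density proportional to $(1-r^2)^{a-1}$ arises *only* from mirror tumbles with $\alpha=a$.

**Universal edge behavior.** Suppose that $\mathrm{Prob}(\varphi\le\delta)\le C\delta^\eta$ for some $C,\eta>0$. Then, as $\delta\to0$,

$$\mathrm{Prob}(r>1-\delta)\sim A\,\delta^{\alpha},\qquad A=\big\langle(1-\mathbf x\cdot\mathbf n^+)^{-\alpha}\big\rangle\in(0,\infty),\tag{10}$$

where $\mathbf n^+$ is the orientation after one tumble applied to the stationary state. The mean density in a thin boundary shell therefore diverges exactly when $\gamma<\mu$, for all such $Q$ and all $d$.

**Thermal noise.** Add to mirror tumbling a diffusion coefficient $D$, and let $\theta=2\mu D/v_0^2$. For $\alpha\ge1$, the density decreases with $r$ for all $\theta>0$. For $\alpha<1$, there is a single critical value $\theta_c<2/d$, the unique root of

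$${}_1F_1\!\left(\tfrac d2+1;\tfrac d2+\alpha+1;-\tfrac1\theta\right)=\left(\tfrac d2+\alpha\right)\theta\ {}_1F_1\!\left(\tfrac d2;\tfrac d2+\alpha;-\tfrac1\theta\right).\tag{11}$$

The density decreases with $r$ for $\theta\ge\theta_c$. Below $\theta_c$ it has exactly one maximum in $r$, which leaves the origin continuously.

**Tumbles and reversals.** Suppose that isotropic tumbles at rate $\alpha_0$ are supplemented by reversals $\mathbf n\to-\mathbf n$ at rate $\beta$. Let $\mathbf x_0$ have the stationary law without reversals, found in Ref. [1]. Then

$$\mathbf x\overset{d}{=}\sqrt B\ \mathbf x_0,\qquad B\sim\mathrm{Beta}\!\left(\tfrac{1+\alpha_0}{2},\beta\right),\tag{12}$$

with $B$ independent of $\mathbf x_0$.

## III. Stationary State of an RTP with Mirror Tumbles

### A. Action of a Tumble on the Poisson Kernel

The function $\Pi$ in Eq. (6) is the Poisson kernel of the ball. For $h$ harmonic near the closed ball, Poisson's formula states that $\int\Pi(\mathbf x,\mathbf n)h(\mathbf n)\,d\mathbf n=h(\mathbf x)$ [14]. Constant and linear functions give

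$$\int\Pi\,d\mathbf n=1,\qquad\int(\mathbf n-\mathbf x)\,\Pi\,d\mathbf n=0 .\tag{13}$$

Next, take $h(\mathbf y)=|\mathbf y-s\mathbf n|^{2-d}$ with $s>1$. On the sphere, $|\mathbf n'-s\mathbf n|^2=(s-1)^2+s|\mathbf n'-\mathbf n|^2$ decreases as $s\downarrow1$. Monotone convergence yields

$$\int|\mathbf n-\mathbf n'|^{2-d}\,\Pi(\mathbf x,\mathbf n')\,d\mathbf n'=|\mathbf x-\mathbf n|^{2-d}.\tag{14}$$

Setting $\mathbf x=0$ shows that the kernel (3) is normalized. We now introduce

$$T=1-r^2,\qquad w=|\mathbf x-\mathbf n|^2,\qquad\text{so that}\quad -2\,\mathbf x\cdot(\mathbf n-\mathbf x)=w-T .\tag{15}$$

In this notation, Eq. (14) reads $K\Pi=(w/T)\,\Pi$. The nonlocal tumbling operator thus acts on $\Pi$ as a multiplication, and this makes the model solvable.

### B. Solution of the Fokker–Planck Equation

We look for a solution $p=g(\mathbf x)\,w^{-d/2}=(g/T)\,\Pi$. With the rates (4), the gain term is

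$$\int a(\mathbf x;\mathbf n'\to\mathbf n)\,p(\mathbf x,\mathbf n')\,d\mathbf n'=\alpha(r)\,\frac wT\,p .$$

We have used Eq. (14), and the term containing $\nabla c$ vanishes by Eq. (13). The loss term is $[\alpha(r)-(\mathbf n-\mathbf x)\cdot\nabla c]\,p$. By Eq. (15), their difference is

$$\text{gain}-\text{loss}=p\;(\mathbf n-\mathbf x)\cdot\left[\nabla c-\frac{2\alpha(r)\,\mathbf x}{1-r^2}\right].\tag{16}$$

The vector field $(\mathbf n-\mathbf x)w^{-d/2}$ is the Coulomb field of a charge at $\mathbf n$, and has zero divergence in the open ball. The transport term is therefore

$$\nabla\cdot[(\mathbf n-\mathbf x)\,p]=p\;(\mathbf n-\mathbf x)\cdot\nabla\ln g .\tag{17}$$

Expressions (16) and (17) coincide when $\nabla\ln g=\nabla c-2\alpha(r)\mathbf x/(1-r^2)$. Integrating this equation gives Eq. (5).

The position density is $P=g/T$. It is integrable because $g=O(T^{\min\alpha})$. For constant $\alpha$ and $c=0$ we have $g\propto T^\alpha$, and normalizing gives Eq. (6). Appendix A shows that the singular point $\mathbf x=\mathbf n$ carries no flux, and proves invariance, uniqueness and convergence.

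We close this section with three remarks.

- **Orientation profile.** Given $\mathbf x$, the orientation has density $\Pi$ whatever $\alpha(r)$ and $c$ are. Poisson's formula for harmonic polynomials then gives $\langle G_l(\hat{\mathbf x}\cdot\mathbf n)\,|\,\mathbf x\rangle=r^l$, a prediction with no free parameter.
- **Measuring the rate.** For $c=0$, the local rate can be read from the density:
$$\alpha(r)=-\frac{1-r^2}{2r}\,\frac{d}{dr}\ln\left[(1-r^2)P(r)\right].\tag{18}$$
- **Known limits.** In $d=1$ a reflection is a sign flip, and Eq. (6) becomes the two-state result [2,3], with $\gamma$ the flip rate. The factor $e^{c}$ is the trapped counterpart of the exponential profile of linear chemotaxis in free space [15].

## IV. Run-and-Tumble Dynamics with an Arbitrary Tumbling Law

### A. Kesten Recursion with Memory

For general $Q$, we consider the stationary state with uniformly distributed orientation. As in Ref. [1], we integrate Eq. (1) backward in time, run by run:

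$$\mathbf x=\sum_{k\ge1}\Big(\prod_{j<k}U_j\Big)(1-U_k)\,\mathbf n_k .\tag{19}$$

The $U_k$ are independent, with density $\alpha U^{\alpha-1}$ on $[0,1]$. The orientations $\mathbf n_1=\mathbf n,\mathbf n_2,\dots$ are independent of the $U_k$, and now form a stationary Markov chain with kernel $K$. Separating the first term gives

$$\mathbf x=(1-U)\,\mathbf n+U\,\mathbf x'.\tag{20}$$

Here $(\mathbf x',\mathbf n')$ has the stationary law, $\mathbf n$ is obtained from $\mathbf n'$ by one tumble, and $U$ is independent of $(\mathbf x',\mathbf n',\mathbf n)$. Since $K$ is symmetric, the law of $\mathbf n'$ given $\mathbf n$ is also described by $K$.

### B. Stationary Distribution

Define the conditional average

$$H(q,\mathbf n)=\big\langle[1-iq(X-y)]^{-\alpha}\,\big|\,\mathbf n\big\rangle .$$

Direct differentiation gives $(q\partial_q+\alpha)H=\alpha\langle[1-iq(X-y)]^{-\alpha-1}|\mathbf n\rangle$. We insert Eq. (20), and set $z_0=1-iq(v-y)$ and $z_1=1-iq(\mathbf e\cdot\mathbf x'-y)$. Both have real part one. The average over $U$ is then elementary:

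$$\int_0^1\frac{\alpha U^{\alpha-1}\,dU}{[(1-U)z_0+Uz_1]^{\alpha+1}}=\frac1{z_0}\left[\frac{U^\alpha}{[(1-U)z_0+Uz_1]^{\alpha}}\right]_0^1=\frac1{z_0\,z_1^{\alpha}} .$$

The conditional average of $z_1^{-\alpha}$ given $\mathbf n$ is $KH$. Hence

$$q\,\partial_qH+\alpha H=\frac{\alpha}{1-iq(v-y)}\,KH,\qquad H(0)=1 .\tag{21}$$

Subtract $\alpha KH$ from both sides. For $0<u\le1$, the operator $u^{\alpha(1-K)}$ is the orientation propagator over the time $\ln(1/u)$. It preserves constants and is a contraction in the supremum norm. Variation of constants therefore gives Eq. (8).

For $|y|\le1$, the integral kernel in Eq. (8) has norm at most $2\alpha$. The $j$-th term of the iteration series is bounded by $(2\alpha q)^j/j!$, so the series converges for all $q$ to the unique locally bounded solution.

To invert the transform, note that $\int H\,d\mathbf n$ is the characteristic function of $\xi\,(X-y)$, where $\xi$ is an independent gamma variable of shape $\alpha$. This product has the sign of $X-y$. The Gil-Pelaez inversion formula [16] then gives Eq. (7), understood as an improper integral. An inversion of this type was used for Dirichlet means in Ref. [17]. By isotropy, the law of $X$ determines that of $\mathbf x$; in $d=3$, for example, the radial density is $-2r\,p_X'(r)$ [1].

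**Polynomial kernels.** Let $K(\mathbf n,\mathbf n')=\sum_{l\le L}\kappa_lG_l(\mathbf n\cdot\mathbf n')$, with $\kappa_0=1$. The function $H$ depends on $\mathbf n$ only through $v$, so $KH=\sum_l\kappa_lh_lG_l(v)$ with $h_l=\int G_l(v)H\,d\mathbf n$. Equation (21) closes on these $L+1$ functions:

$$q\,h_j'+\alpha h_j=\alpha\sum_{l=0}^L\kappa_l\,h_l\int\frac{G_j(v)\,G_l(v)}{1-iq(v-y)}\,d\mathbf n,\qquad h_j(0)=\delta_{j0}.\tag{22}$$

For $L=0$ the solution is $h_0=\exp\{-\alpha\int\ln[1-iq(v-y)]\,d\mathbf n\}$. This is the Cifarelli–Regazzini identity on which Ref. [1] is based.

The derivation of Eqs. (7), (8) and (21) applies to any stationary Markov chain carrying a bounded velocity $v$, with $K$ its backward transition operator. It thus also extends the one-dimensional result of Ref. [1], for an arbitrary bounded velocity law, to correlated velocities.

### C. Moments and Reconstruction of the Tumbling Law

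Expanding Eq. (21) in powers of $q$ at $y=0$, we find that $F_k=\langle X^k|\mathbf n\rangle$ satisfies

$$[k+\alpha(1-K)]\,F_k=k\,v\,F_{k-1},\qquad F_0=1 .\tag{23}$$

The addition theorem for spherical harmonics gives $\alpha(1-K)G_l(v)=\lambda_lG_l(v)$. The Gegenbauer recurrence is $vG_l=J(l,l+1)G_{l+1}+J(l,l-1)G_{l-1}$. Iterating Eq. (23) and keeping the coefficient of $G_0$ yields Eq. (9).

As a check, in $d=3$ Eq. (9) gives

$$\langle X^4\rangle=\frac{1}{(1+\lambda_1)(3+\lambda_1)}\left[\frac13+\frac{8}{15(2+\lambda_2)}\right].$$

Isotropic tumbles have $\lambda_1=\lambda_2=\alpha$, and we recover Table I of Ref. [5]. Mirror tumbles have $\lambda_1=2\alpha/3$ and $\lambda_2=4\alpha/5$. The result is then $3/[(3+2\alpha)(5+2\alpha)]$, in agreement with Eq. (6).

We now invert Eq. (9). No path of length $2m$ exceeds height $m$. Exactly one reaches that height, and it does so once. Consequently,

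$$\langle X^{2m}\rangle=A_m+\frac{B_m}{m+\lambda_m},$$

where $A_m$ and $B_m>0$ depend only on $\lambda_1,\dots,\lambda_{m-1}$. The even moments therefore determine all the $\lambda_l$ successively.

With $z=\cos\varphi$, the polynomials $[1-G_l(z)]/(1-z)$ have degrees $0,1,2,\dots$ and so form a basis. The $\lambda_l$ thus fix all the moments of the compactly supported measure $\alpha(1-z)\,Q(dz)$, and hence the measure itself. Since $Q$ is normalized and has no mass at $z=1$, both $\alpha$ and $Q$ are determined.

Mirror tumbles at rate $a$ produce the density $(1-r^2)^{a-1}$, so no other tumbling law does. This explains why the isotropic solution is a beta law in $d=2$ and not in $d=3$ [1,5]: isotropic and mirror tumbles coincide only in $d=2$.

### D. Behavior at the Turning Sphere

Equation (10) is proved in Appendix B. For isotropic tumbles, $\mathbf n^+$ is independent of $\mathbf x$, and the Cifarelli–Regazzini identity gives $A=\exp[-\alpha\int\ln(1-v)\,d\mathbf n]$. This equals $2^\alpha$ in $d=2$ and $(e/2)^\alpha$ in $d=3$, matching the edge expansions of Ref. [1]. For mirror tumbles, Eq. (6) gives

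$$A=\frac{2^\alpha\,\Gamma(\alpha+d/2)}{\Gamma(\alpha+1)\,\Gamma(d/2)} .$$

## V. Stationary State with Mirror Tumbles and $D>0$

By linearity, thermal noise adds to $\mathbf x$ an independent Gaussian vector with density $(\pi\theta)^{-d/2}e^{-|\mathbf y|^2/\theta}$ [1,5,18]. We convolve it with Eq. (6). The angular average of $e^{2\mathbf x\cdot\mathbf y/\theta}$ is ${}_0F_1(;d/2;r^2|\mathbf y|^2/\theta^2)$. With $z=r^2/\theta$, we obtain

$$P_\theta(r)=\frac{\Gamma(\alpha+d/2)}{(\pi\theta)^{d/2}\,\Gamma(\alpha)\,\Gamma(d/2)}\;e^{-z}\sum_{k\ge0}a_k\frac{z^k}{k!},\qquad a_k=\frac{m(k+d/2)}{\theta^k\,(d/2)_k}.\tag{24}$$

Here $(b)_k$ is the rising factorial, and $m(\nu)=\int_0^1s^{\nu-1}(1-s)^{\alpha-1}e^{-s/\theta}\,ds$.

The derivative of $P_\theta$ has the sign of $S(z)=\sum_k(a_{k+1}-a_k)z^k/k!$. Setting $\nu=k+d/2$ and $\psi(s)=s^\nu e^{-s/\theta}$, we have

$$\theta^k(d/2)_{k+1}\,(a_{k+1}-a_k)=-\int_0^1\psi'(s)\,(1-s)^{\alpha-1}\,ds .\tag{25}$$

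**The case $\alpha\ge1$.** For $\alpha=1$ the right-hand side is $-\psi(1)$. For $\alpha>1$ an integration by parts shows that it is again negative. Thus $P_\theta$ is strictly decreasing.

**The case $\alpha<1$.** We integrate by parts with the primitive $\psi(s)-\psi(1)$. The right-hand side of Eq. (25) becomes $e^{-1/\theta}\Delta(\nu,\theta)$, where

$$\Delta(\nu,\theta)=(1-\alpha)\int_0^1\left[s^\nu e^{(1-s)/\theta}-1\right](1-s)^{\alpha-2}\,ds-1 .\tag{26}$$

This function is continuous and strictly decreasing in both $\nu$ and $\theta$. It tends to $+\infty$ as $\theta\to0$. It is negative for $\nu\theta\ge1$, since $\psi'>0$ on $(0,1)$ in that case. Hence $\Delta(d/2,\theta)$ has a unique zero $\theta_c<2/d$. Euler's integral for ${}_1F_1$ turns the condition $a_1=a_0$ into Eq. (11).

For $\theta\ge\theta_c$, the first coefficient of $S$ is nonpositive and all the others are negative, so $P_\theta$ is strictly decreasing.

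For $\theta<\theta_c$, the coefficients are positive for $k<j$, for some $j\ge1$, nonpositive at $k=j$, and negative afterwards. Then $S(z)/z^j$ has a negative derivative and runs from $+\infty$ to $-\infty$. It has exactly one zero, which is simple and therefore continuous in $\theta$. This zero tends to $0$ as $\theta\uparrow\theta_c$, because $S(z)<0$ for every $z>0$ at $\theta_c$.

For isotropic tumbles in $d=3$, Ref. [1] found numerically that the global maximum can jump from the origin to an outer shell. Our result excludes such a jump for mirror tumbles in every dimension. The order of the thermal transition is thus sensitive to the tumble-angle law, whereas the edge exponent is not.

## VI. Stationary State of an RTP with Reversals

Consider isotropic tumbles at rate $\alpha_0$ together with reversals at rate $\beta$. Then $\lambda_l=\alpha_0$ for even $l\ge2$, and $\lambda_l=\alpha_0+2\beta$ for odd $l$.

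Along every path in Eq. (9), $l_k$ has the parity of $k$. Reversals therefore multiply the weight of every path by the same factor,

$$\prod_{j=0}^{m-1}\frac{2j+1+\alpha_0}{2j+1+\alpha_0+2\beta}=\langle B^m\rangle ,$$

with $B$ as in Eq. (12). Both sides of Eq. (12) are bounded and isotropic, and their coordinates have equal moments. They therefore have the same law.

## VII. Conclusion

We have solved the harmonically trapped RTP beyond memoryless tumbling. For mirror tumbles, the joint law of position and orientation is elementary in every dimension, even when the rate varies in space. In three dimensions, this forward-biased model is closer to *E. coli* than the isotropic one and also has a simpler solution. For general tumbles, the stationary positions encode the whole angular law, while the edge exponent depends only on $\gamma/\mu$.

Two limitations remain. For a general $Q$, our solution is a convergent series rather than an elementary function, and the edge law (10) concerns the integrated density. Natural next problems are anisotropic traps, rotational diffusion during runs, and the stability of the reconstruction of $Q$ from finite data.

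## Appendix A: Invariance and Uniqueness of the Solution (5)

**Absence of boundary flux.** Fix $\mathbf n$ and write $\mathbf x=\mathbf n-\rho\,\boldsymbol\omega$, with $|\boldsymbol\omega|=1$ and $0<\rho<2\,\mathbf n\cdot\boldsymbol\omega$. Then $p\,d\mathbf x=g\,d\rho\,d\boldsymbol\omega/\rho$ and $(\mathbf n-\mathbf x)\cdot\nabla=-\rho\,\partial_\rho$.

Both ends of each chord lie on the unit sphere, where $g=0$. For a bounded test function $f$ with a bounded continuous gradient in $\mathbf x$, integration by parts in $\rho$ thus leaves no boundary term:

$$\int p\,(\mathbf n-\mathbf x)\cdot\nabla f\,d\mathbf x=-\int f\,p\,(\mathbf n-\mathbf x)\cdot\nabla\ln g\,d\mathbf x .$$

The right-hand side is absolutely integrable in $(\mathbf x,\mathbf n)$, because $p\,|w-T|/T\le Kp+p$. By Eq. (16), the measure $\pi=p\,d\mathbf x\,d\mathbf n$ therefore satisfies $\pi(\mathcal Lf)=0$, where $\mathcal L$ is the generator.

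**Invariance.** Let $\Lambda$ be an upper bound on the total tumbling rate. Adding fictitious tumbles, we write $\mathcal L=(\mathbf n-\mathbf x)\cdot\nabla+\Lambda(M-1)$ with $M$ a Markov operator. Let $\Phi_s$ be the propagator of the flow (1). Applying $\pi(\mathcal Lf)=0$ to $\Phi_sf$ gives

$$\frac{d}{ds}\left[e^{-\Lambda s}\pi(\Phi_sf)\right]=-\Lambda e^{-\Lambda s}\,\pi(M\Phi_sf).$$

After integration,

$$\pi=e^{-\Lambda t}\,\pi\Phi_t+\Lambda\int_0^te^{-\Lambda s}\,\pi M\Phi_s\,ds .$$

Iterating this identity produces the expansion, in the number of tumbles, of the law at time $t$ of the process started from $\pi$. Hence $\pi$ is invariant.

**Uniqueness and convergence.** Let $a_*>0$ be a lower bound on the rates (4), and let $\tau=\ln50$. Consider paths with exactly three tumbles in $[0,\tau]$, at times $t_j$ and with outgoing orientations $\mathbf n_j$. Their probability density is at least $a_*^3e^{-\Lambda\tau}$. With $u_j=e^{t_j-\tau}$,

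$$\mathbf x(\tau)=(u_2-u_1)\,\mathbf n_1+(u_3-u_2)\,\mathbf n_2+\mathbf b,\qquad|\mathbf b|\le u_1+1-u_3 ,$$

where $\mathbf b$ does not depend on $\mathbf n_1$ or $\mathbf n_2$.

Restrict to $u_1\in[0.03,0.04]$, $u_2\in[0.47,0.48]$ and $u_3\in[0.91,0.92]$. Then $|\mathbf b|\le0.13$, and both coefficients lie in $[0.43,0.45]$. For independent uniform $\mathbf n_1,\mathbf n_2$, the sum of the first two terms has a continuous positive density on $0.02<|\mathbf y|<0.86$. By compactness, this density is uniformly bounded below on $0.27\le|\mathbf y|\le0.63$.

From any initial state, the law at time $\tau$ therefore dominates a fixed positive multiple of the uniform measure on $\{0.4\le r\le0.5\}\times S^{d-1}$. Doeblin's theorem [19] gives uniqueness and exponential convergence in total variation.

## Appendix B: Proof of the Edge Law (10)

The argument is in the spirit of the tail theory of random recursions [20]. Take $(\mathbf x,\mathbf n)$ stationary, and let $\mathbf n^+$ follow from $\mathbf n$ by a tumble of angle $\varphi$. Set

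$$T=1-r^2,\qquad w^+=|\mathbf x-\mathbf n^+|^2,\qquad Y=T+w^+=2(1-\mathbf x\cdot\mathbf n^+),$$

and let $F(t)=\mathrm{Prob}(T\le t)$. Taking the squared norm of Eq. (20) shows that $T$ has the same law as

$$T^*=U\,[\,T+(1-U)\,w^+\,],\tag{B1}$$

with $U$ independent of $(T,w^+)$. Below, $C$ denotes constants that may change from line to line.

**Step 1: a tumble near the edge rarely leaves the particle pointing outward.** Tumbles do not change $r$. Stationarity of functions of $r^2$ therefore gives $\langle\mathbf x\cdot(\mathbf n-\mathbf x)\,|\,T\rangle=0$. By Eq. (15), this means $\langle|\mathbf x-\mathbf n|^2\,|\,T\rangle=T$.

Let $T\le y\le1$. Markov's inequality bounds the conditional probability of $|\mathbf x-\mathbf n|>y^{1/4}$ by $y^{1/2}$. If instead $|\mathbf x-\mathbf n|\le y^{1/4}$ and $w^+\le y$, then $|\mathbf n-\mathbf n^+|\le2y^{1/4}$, so that $\varphi\le\pi y^{1/4}$. The angle $\varphi$ is independent of $(\mathbf x,\mathbf n)$. With $\epsilon=\min(1/2,\eta/4)$, we obtain

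$$\mathrm{Prob}(T\le t,\ w^+\le y)\le C\,y^{\epsilon}F(t),\qquad 0<t\le y\le1 .\tag{B2}$$

**Step 2: short runs.** Let $t<1/2$. If $U>1/2$ and $T^*\le t$, then $T\le2t$. Moreover, either $1-U\le\sqrt{2t}$ or $w^+\le\sqrt{2t}$. Equation (B2) and the independence of $U$ give

$$\mathrm{Prob}(T^*\le t,\ U>\tfrac12)\le C\,t^{\epsilon/2}F(2t).\tag{B3}$$

**Step 3: long runs.** If $U\le1/2$, then $T^*\ge UY/2$. For any $0<b\le\alpha$, it follows that

$$\mathrm{Prob}(T^*\le t,\ U\le\tfrac12)\le\big\langle\min(1,2t/Y)^\alpha\big\rangle\le(2t)^b\,\langle Y^{-b}\rangle .\tag{B4}$$

**Step 4: iteration.** Suppose that $F(t)\le Ct^{b_0}$, which is trivially true for $b_0=0$. Equation (B2) gives $\mathrm{Prob}(Y\le y)\le Cy^{b_0+\epsilon}$. Thus $\langle Y^{-b}\rangle$ is finite for $b=\min(\alpha,b_0+\epsilon/2)$. Equations (B3) and (B4) then yield $F(t)\le Ct^{b}$.

After finitely many repetitions, $F(t)\le Ct^\alpha$ and $\langle Y^{-\alpha}\rangle<\infty$. In particular, the contribution (B3) is $o(t^\alpha)$.

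**Step 5: the amplitude.** For fixed $(T,w^+)$, the function $T^*=UY-U^2w^+$ increases on $0\le U\le1/2$. Therefore

$$t^{-\alpha}\,\mathrm{Prob}(T^*\le t,\ U\le\tfrac12\,|\,T,w^+)\longrightarrow Y^{-\alpha}\qquad(t\to0),$$

and the left-hand side is bounded by $(2/Y)^\alpha$. Dominated convergence gives $F(t)\sim\langle Y^{-\alpha}\rangle\,t^\alpha$. Setting $t=2\delta-\delta^2$ proves Eq. (10).
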